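# Slow estimation in stochastic block models: a proof by deleting one cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo and Orbanz proved that, in a stochastic block model with $n$ vertices and $k$ classes, a single connectivity parameter cannot be estimated uniformly with quadratic risk of order smaller than $k/n$. We give a half-page proof, with a better constant and a wider range of $(n,k)$. It uses the Cauchy–Schwarz inequality, a geometric series, and the fact that a nonempty graph with even degrees contains a cycle.

## 1. Statement and background

### The model

Let $n,k\ge2$. The unobserved labels $\varphi(1),\dots,\varphi(n)$ are independent and uniform on $\{1,\dots,k\}$. Given the labels, the observed edge indicators $X_{ij}$, $i<j$, are independent Bernoulli variables with means $M^\theta_{\varphi(i)\varphi(j)}$, where

$$
M^\theta=\begin{pmatrix}Q^\theta&A\\ A^{\mathsf T}&B\end{pmatrix},
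\qquad
Q^\theta=\begin{pmatrix}\frac12+\theta&\frac12-\theta\\[2pt] \frac12-\theta&\frac12+\theta\end{pmatrix},
\qquad |\theta|\le\tfrac12 .
$$

Here $A$ is a $2\times(k-2)$ matrix with two equal rows, and $B$ is symmetric. Their entries are otherwise arbitrary numbers in $[0,1]$. For $k=2$ both are absent. We write $E_\theta$ for expectation in this model. An estimator is any real function $T$ of $X$, and it may depend on $n,k,A,B$.

**Theorem 1.** *Let $|\theta|\le\frac12$ and suppose that $\lambda:=8n\theta^2/k<1$. Then every estimator $T$ satisfies*

$$
E_0T^2+E_\theta(T-\theta)^2\ \ge\ \frac{\theta^2}{2}\Bigl(1-\frac{\lambda^3}{1-\lambda}\Bigr). \tag{1}
$$

*In particular, whenever $n\ge k/4$,*

$$
\inf_T\ \sup_{|\theta|\le1/2}E_\theta(T-\theta)^2\ \ge\ \frac{3}{256}\,\frac kn. \tag{2}
$$

### Previous results and proofs

The main result of Castillo and Orbanz [3, Theorems 1 and 2] is the bound (2) in two forms:

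- for $k=2$ and $n\ge2$, with right-hand side $1/(107n)$;
- for $n\ge12k$, with right-hand side $ck/n$, where $c>0$ does not depend on $A,B$.

Theorem 1 contains both. For $k=2$ it gives $3/(128n)>1/(43n)$.

The proof in [3] treats two classes, then $k$ classes with fixed labels, then $k$ classes with random labels. It rests on an exponential moment bound for Rademacher chaos, quoted from [4], where it is derived from hypercontractivity.

I know of no later published proof, but standard tools shorten the original, and that shortened version is the fair benchmark. One writes the $\chi^2$-divergence using two independent labellings and applies $1+u\le e^u$ [9, §3.1.2]. This leaves an exponential moment of a squared sum of signs, which a Gaussian integral bounds. Random class sizes are handled by convexity of total variation and a tail bound, as in [5, Appendix A.1].

### What is new

| Task | Proof in [3] | With standard shortcuts | Here |
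|---|---|---|---|
| Relate risk to likelihood | Le Cam's lemma, then total variation against $\chi^2$ | The same | Cauchy–Schwarz |
| Bound the second moment | Two labellings, exponentiation, chaos inequality | Two labellings, exponentiation, Gaussian integral | Expand and delete a cycle |
| Handle random class sizes | Bernstein's inequality, truncated and nested mixtures | Convexity, truncation, tail bound | Linearity of expectation |

The simplification comes from working with the *reciprocal* of the conditional second moment $Z$ of the likelihood ratio. The conditional risk is at least a multiple of $1/Z$, and deleting one cycle gives $1/Z\ge1-W$, where $W$ is a weighted count of cycles. This holds for all class sizes, so nothing has to be truncated. The mean of $W$ is bounded by a geometric series.

The ingredients are classical. The expansion over even graphs is van der Waerden's [8]. It was applied to spin glasses by Aizenman, Lebowitz and Ruelle [1], and the corresponding Fourier expansion for block models appears in Hopkins and Steurer [6]. Deleting a cycle is an argument of Peierls type [7]. The Cauchy–Schwarz step is a form of the Hammersley–Chapman–Robbins argument, as used by Brown and Low [2]. The contribution here is their combination into the following proof, which invokes no result from these papers.

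## 2. Proof of Theorem 1

Let $Y_i=\max(\varphi(i),2)$ be the label of $i$ after classes 1 and 2 are merged, and let $S=\{i:Y_i=2\}$ be the merged class. Write $E^Y_\theta$ for expectation given $Y$. A graph is identified with its set of edges, and is called *even* if all its degrees are even. Put $t=4\theta^2$.

**Step 1: expand the likelihood ratio.** Given $Y$, the signs $\sigma_i=(-1)^{\varphi(i)}$, $i\in S$, are independent and fair. Since the rows of $A$ are equal, the edge probability of a pair not contained in $S$ depends on neither $\sigma$ nor $\theta$. For a pair in $S$, the variable $x_{ij}=2X_{ij}-1$ takes the value $\pm1$ with probability $\frac12(1\pm2\theta\sigma_i\sigma_j)$. So, given $Y$, the likelihood ratio of $\theta$ to $0$ is

$$
L=E_\sigma\prod_{\{i,j\}\subset S}(1+2\theta\sigma_i\sigma_jx_{ij})
=\sum_{H\text{ even}}(2\theta)^{|H|}\prod_{ij\in H}x_{ij}.
$$

The sum is over graphs on $S$, and we used that $E_\sigma\prod_i\sigma_i^{\deg_H(i)}$ is $1$ for even $H$ and $0$ otherwise. Under $E^Y_0$ the $x_{ij}$ are independent fair signs, so their products are orthonormal. Hence

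$$
Z:=E^Y_0L^2=\sum_{H\text{ even}}t^{|H|}\ \ge\ 1 .
$$

**Step 2: delete a cycle.** Let $W=\sum_Ct^{|C|}$, summed over all cycles with vertices in $S$. A nonempty even graph $H$ has no vertex of degree one, so it contains a cycle $C$. The graph $H\setminus C$ is again even, and the pair $(C,H\setminus C)$ determines $H$. Therefore

$$
Z\le1+WZ,\qquad\text{that is,}\qquad 1/Z\ge1-W. \tag{3}
$$

There are at most $n^\ell$ cycles of length $\ell$ on $\{1,\dots,n\}$, and each lies in $S$ with probability $(2/k)^\ell$. Thus

$$
EW\le\sum_{\ell\ge3}\Bigl(\frac{2nt}{k}\Bigr)^{\ell}=\frac{\lambda^3}{1-\lambda}. \tag{4}
$$

**Step 3: apply Cauchy–Schwarz.** We have $\theta=E^Y_0[LT]+E^Y_\theta[\theta-T]$, so

$$
\frac{\theta^2}{2}\le\bigl(E^Y_0[LT]\bigr)^2+\bigl(E^Y_\theta[\theta-T]\bigr)^2
\le Z\,\bigl(E^Y_0T^2+E^Y_\theta(T-\theta)^2\bigr).
$$

Dividing by $Z$ and using (3) gives

$$
E^Y_0T^2+E^Y_\theta(T-\theta)^2\ \ge\ \frac{\theta^2}{2}(1-W). \tag{5}
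$$

Average over $Y$, whose law does not depend on $\theta$, and use (4). This proves (1).

For (2), take $\theta^2=k/(16n)\le\frac14$. Then $\lambda=\frac12$, so one of the two risks in (1) is at least $3\theta^2/16=3k/(256n)$. ∎

The proof of the main theorem is now complete. The remaining sections are complements.

## 3. Remarks

**Why the reciprocal matters.** Averaging $Z$ itself would fail. Expanding as in Step 1 shows that

$$
Z=E_\sigma\prod_{\{i,j\}\subset S}(1+t\sigma_i\sigma_j).
$$

The product is nonnegative, so the single labelling $\varphi\equiv2$ already gives $EZ\ge k^{-n}(1+t)^{\binom n2}$. For fixed $k$ and $\lambda$, this grows exponentially in $n$ as soon as $\lambda>4(\log k)/k$. Rare labellings therefore ruin the mean of $Z$, and the usual argument has to truncate them away. They have little effect on the mean of $1/Z$.

**Locality.** Inequality (1) involves only the points $0$ and $\theta$, so the lower bound is local around every matrix $M^0$. For $k=2$, the choice $\theta^2=1/(26n)$ gives $\lambda=2/13$ and a risk of at least $1/(105n)$. This recovers the constant of [3, Remark 2] within the window $|\theta|<(3\cdot2^{3/4}\sqrt n)^{-1}$ given there.

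**Avoiding $\theta=0$.** As noted in [3], the degenerate point can be excluded. Let $n\ge k/4$ and $\theta=\sqrt{k/(16n)}$, and consider the points $\theta/2$ and $\theta$. Clip $T$ to $[\theta/2,\theta]$, which increases neither risk.

Let $L'$ be the likelihood ratio at $\theta/2$. The expansion in Step 1 gives $E_0^Y(L-L')^2\le Z-1$. Hence

$$
E^Y_\theta T-E^Y_{\theta/2}T=E^Y_0\bigl[(L-L')(T-\tfrac34\theta)\bigr]\le\tfrac\theta4\sqrt{Z-1}.
$$

By (3), this difference is at most $\theta/4$ when $W\le\frac12$. It is always at most $\theta/2$, so in every case it is at most $\frac\theta4(1+2W)$. Since $EW\le\frac14$, we get $E_\theta T-E_{\theta/2}T\le3\theta/8$. One of the two biases therefore has absolute value at least $\theta/16$, and the corresponding risk is at least $k/(4096n)$.

## 4. The companion lower bounds

The same three steps give the fixed-design, sparse and graphon lower bounds of [3].

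### Fixed labels

Suppose the labelling is an unknown deterministic parameter. A maximum is at least an average, so (2) holds with the supremum taken over both $\theta$ and $\varphi$.

For $n\ge12k$ one can also restrict to *balanced* labellings, meaning that all class sizes lie in $[n/(3k),2n/k]$. Fix a labelling with class sizes $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, and let $Y$ be its merged version. Then $m=|S|$ satisfies

$$
m\ge24,\qquad \frac{11n}{6k}\le m\le\frac{13n}{6k}.
$$

Take $\theta=(8m)^{-1/2}$, so that $W\le\sum_{\ell\ge3}(mt)^\ell=\frac14$, and clip $T$ to $[0,\theta]$. Split $S$ by fair signs. The resulting labelling is balanced if $|\sum_{i\in S}\sigma_i|\le m/2$. By Chebyshev's inequality, this fails with probability at most $4/m\le\frac16$.

Let $R$ be the largest risk at $0$ or $\theta$ over balanced labellings. The law of $X$ at parameter $0$ does not depend on $\sigma$, so (5) gives $2R+\theta^2/6\ge3\theta^2/8$. Hence

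$$
R\ge\frac{5}{384m}\ge\frac{k}{167n}.
$$

### Sparse graphs and graphons

Both follow from a weighted version of Theorem 1.

Let $Y_1,\dots,Y_n$ be i.i.d., and let $\sigma_1,\dots,\sigma_n$ be independent fair signs, independent of $Y$. Put $v_i=v(Y_i)$ and $p_{ij}=p(Y_i,Y_j)$ for bounded measurable functions $v$ and $p$. Suppose that $p_{ij}$ equals a fixed $a\in(0,1)$ whenever $v_iv_j\ne0$. Under $E_\delta$, let the edges be conditionally independent with probabilities

$$
p_{ij}+\delta\,v_iv_j\,\sigma_i\sigma_j,
$$

which are assumed to lie in $[0,1]$.

**Proposition 2.** *If $\lambda:=n\delta^2E[v_1^4]/(a(1-a))\le\frac12$, then for every estimator $T$ and all reals $u_0,u_1$,*

$$
\max\bigl\{E_0(T-u_0)^2,\ E_\delta(T-u_1)^2\bigr\}\ge\tfrac3{16}(u_1-u_0)^2 .
$$

*Proof.* Put $S=\{i:v_i\ne0\}$ and

$$
x_{ij}=\frac{X_{ij}-a}{\sqrt{a(1-a)}},\qquad \rho_{ij}=\frac{\delta v_iv_j}{\sqrt{a(1-a)}}.
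$$

Given $Y$ and $\sigma$, a pair in $S$ has likelihood ratio $1+\rho_{ij}\sigma_i\sigma_jx_{ij}$. Under $E_0^Y$ these $x_{ij}$ are independent, with mean $0$ and variance $1$. So Step 1 and (3) hold with $t^{|H|}$ replaced by $\prod_{ij\in H}\rho_{ij}^2$.

Each vertex of a cycle lies on two of its edges, so a cycle of length $\ell$ has expected weight $(\lambda/n)^\ell$. Thus $EW\le\frac14$. Now apply Step 3 with $T-u_0$ in place of $T$ and with target value $u_1-u_0$. ∎

**Sparse graphs.** Replace $\frac12$ in $Q^\theta$ by any $a_0\in(0,1)$, and multiply $M^\theta$ by $\alpha\in(0,1]$. Allow any class proportions with $\pi_1=\pi_2=q/2>0$. Apply Proposition 2 with $Y$ the merged labels, $v_i=\mathbf 1\{Y_i=2\}$, $a=\alpha a_0$ and $\delta=\alpha\theta$. Then $\lambda\le nq\alpha\theta^2/(a_0(1-a_0))$. So the minimax risk over $|\theta|\le\min(a_0,1-a_0)$ is at least

$$
\frac3{16}\min\Bigl\{\frac{a_0(1-a_0)}{2nq\alpha},\ a_0^2,\ (1-a_0)^2\Bigr\}.
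$$

For $a_0=\frac12$ and $q=2/k$ this equals $\frac3{256}\min\{k/(n\alpha),4\}$, which gives the lower bounds of [3, Theorems 8 and 9].

We assume $\pi_1=\pi_2$, as the theorems of [3] do. A variant with $\pi_1\ne\pi_2$, mentioned without proof in [3, Remark 1], is not treated here.

**Smooth graphons.** Let the edge probabilities be $w_\theta(U_i,U_j)$, where the $U_i$ are i.i.d. uniform on $[0,1]$ and

$$
w_\theta(x,y)=\tfrac12-\theta(x-\tfrac12)(y-\tfrac12),\qquad 0\le\theta\le1.
$$

Take $Y_i=v_i=|U_i-\frac12|$, $\sigma_i=\operatorname{sign}(U_i-\frac12)$, $p\equiv a=\frac12$ and $\delta=-\theta$. Then $E[v_1^4]=1/80$ and $\lambda=n\theta^2/20$, so we may choose $\theta=n^{-1/2}$.

Consequently, every functional $\psi$ with $|\psi(w_\theta)-\psi(w_0)|\ge c\theta$ has minimax risk at least $3c^2/(16n)$ over any class containing these graphons. The standard deviation of the graphon qualifies, with $c=1/12$. These are the two lower bounds of [3, Theorem 6], obtained without approximating the graphon by block models.
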